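\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ha}{\mathcal H}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Li}{\mathcal L}
\newcommand{\an}{\mathsf a}
\newcommand{\m}{\mathsf m}
\newcommand{\T}{\mathsf T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Line Tension, Anchoring and Droplet Energy\\ in the Isotropic-Nematic Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
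We determine the second-order $\Gamma$-limit of Ericksen's energy for the isotropic-nematic transition in a bounded domain, without assuming that the least-area interface is unique or strictly stable. The limit is the Oseen-Frank energy plus a line tension along the boundary of the interface, and it selects among the least-area surfaces. This extends a theorem of Lin and Wang. We also enlarge their range of material constants, up to the optimal threshold for homeotropic anchoring, and we derive an explicit anchoring energy, with an oblique preferred angle, in a critical scaling. For a droplet of prescribed volume we compute the energy up to $o(1)$. It contains a term of order $|\log\e|$, which corrects the earlier expansion.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Isotropic-nematic interfaces}

A nematic liquid crystal in contact with its isotropic phase forms a thin transition layer. When the width $\e$ of the layer is small, its area carries an energy of order $1/\e$, as in the scalar theory of Modica \cite{Mo}. The orientation of the molecules, and their anchoring on the interface, affect only the term of order one. To see them one must expand the energy up to an error $o(1)$.

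Lin, Pan and Wang \cite{LPW} obtained such an expansion for potentials with high-dimensional wells. Lin and Wang \cite{LW} did so for Ericksen's model \cite{Er}, and showed that planar, homeotropic or free anchoring arises according to the material constants. Their theorem in a bounded domain assumes that the least-area surface is unique and strictly stable, and that the boundary data are adapted to it. The recent theorem of Lin, Wang and Zhang \cite{LWZ} for the Landau-de Gennes model makes the same assumptions. Second-order expansions for the scalar energy are known under a mass constraint \cite{DFL,LM} and for Dirichlet boundary layers \cite{FKL}; see \cite{WW} for vectorial wells with a mass constraint. Guan, Wang and Zhang \cite{GWZ} derive weak anchoring energies from a different model, which has a separate phase field and an explicit anchoring term.

In this paper we remove uniqueness and strict stability from the theorem of \cite{LW}. Without uniqueness its formula can fail, and we find the term that has to be added. We then examine the range of constants and the droplet problem. References to statements of \cite{LW} are to its arXiv version.

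\subsection{Description of the main theorems}

A configuration is a pair $(s,n)$ with values in $\R\times\Sp$ such that $s$ and $u=sn$ belong to $H^1$. We write $Z=s\nabla n=\nabla u-n\otimes\nabla s$. Boundary conditions are imposed on $(s,u)$. The energy is
\begin{gather*}
\E_\e(s,n)=G_\e(s)+\int Q\,dx,\qquad G_\e(s)=\int\Big(\beta|\nabla s|^2+\frac{W(s)}{\e^2}\Big)dx,\\
Q=F(n,Z)+L_1(\nabla s\cdot n)^2+L_2|\nabla s\wedge n|^2+L_3(\nabla s\cdot n)\tr Z+L_4\nabla s\cdot Zn .
\end{gather*}
Here $\beta>0$, and $F(n,\cdot)$ is the quadratic form
\begin{align*}
F(n,\nabla n)={}&k_1(\dv n)^2+k_2(n\cdot\curl n)^2+k_3|n\wedge\curl n|^2\\
&+(k_2+k_4)\big(\tr(\nabla n)^2-(\dv n)^2\big)+\alpha|\nabla n|^2 .
\end{align*}
Let $\Delta$ be the symmetric traceless part of $\nabla n$ on $n^\perp$. Splitting $\nabla n$ into its four modes (see \cite{Se}) gives
\begin{equation}\label{modes}
F=K_S(\dv n)^2+K_T(n\cdot\curl n)^2+K_B|(\nabla n)n|^2+K_\Delta|\Delta|^2,
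\end{equation}
\[
K_S=k_1+\tfrac12(\alpha-k_2-k_4),\quad K_T=\tfrac12(\alpha+k_2-k_4),\quad K_B=k_3+\alpha,\quad K_\Delta=\alpha+k_2+k_4 .
\]
We assume only that these four numbers are positive, and set $K_1=k_1+\alpha=K_S+\frac12K_\Delta$.

As in \cite{LW}, one may absorb $\min(L_1,L_2)$ into $\beta$ and remove $L_3$ or $L_4$ by adding a multiple of the null Lagrangian $\tr(\nabla u)^2-(\dv u)^2$. After this reduction we consider three cases:
\begin{itemize}
\item[(A)] $L_2=L_4=0$, $L_1>0$ and $L_3^2<4L_1K_S$;
\item[(B)] $L_1=L_3=0$, $L_2>0$ and $L_4^2<4L_2K_B$;
\item[(C)] $L_2=L_4=0$, $L_1=\lambda\e$ and $L_3=\mu\sqrt\e$, with arbitrary $\lambda,\mu\in\R$.
\end{itemize}
The corresponding conditions in \cite{LW} are $3L_3^2<4L_1\alpha$, $L_4^2<4L_2\alpha$ and $\lambda=\mu=0$. They are special cases, since the inequalities on the $k_i$ assumed there give $K_S\ge\alpha/2$ and $K_B\ge\alpha$.

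The potential $W\ge0$ is smooth on $(-\frac12,1)$, tends to $+\infty$ at the endpoints, and is $+\infty$ outside. It vanishes only at $0$ and at $s_+\in(0,1)$, and $W''>0$ at these points. No symmetry is required. Put
\[
w=\sqrt W\chi_{[0,s_+]},\qquad \phi(s)=2\sqrt\beta\int_0^sw,\qquad\alpha_0=\phi(s_+).
\]
Let $\xi$ be the increasing solution of $\sqrt\beta\,\xi'=w(\xi)$ from $0$ to $s_+$, centered so that
\begin{equation}\label{center}
\int_\R\big(\phi(\xi(t))-\alpha_0\chi_{\{t>0\}}\big)dt=-2\beta\int_\R t\,\xi'(t)^2dt=0 .
\end{equation}

Set $\an(n)p=n\cdot p$ in case (A) and $\an(n)p=n\wedge p$ in case (B). In these two cases the anchoring density $\gamma(n,\nu)$ is $0$ if $\an(n)\nu=0$ and $+\infty$ otherwise. In case (C) it is
\begin{equation}\label{gamma}
\gamma(n,\nu)=\lambda c^2-\frac{\mu^2c^2(1-c^2)}{4\big(K_1(1-c^2)+K_Bc^2\big)},\qquad c=n\cdot\nu .
\end{equation}
This is a convex function of $c^2$. Its slopes at $0$ and $1$ show that the preferred angle is \emph{oblique} exactly when $-\mu^2/(4K_B)<\lambda<\mu^2/(4K_1)$. For a nematic region $E$ with interface $\Gamma$ and inner unit normal $\nu$, define
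\[
\F(E,n)=s_+^2\int_EF(n,\nabla n)\,dx+\frac{\alpha_0}{2\beta}\int_\Gamma\gamma(n,\nu)\,d\Ha^2 .
\]

\medskip
We first consider a bounded smooth domain $\Omega\subset\R^3$. Its boundary is divided into open sets $\Sigma^\pm$ by a finite union $\Sigma^0$ of disjoint smooth closed curves. Let $\m$ be the minimum of
$P(E;\Omega)+\int_{\partial\Omega}|\chi_E-\chi_{\Sigma^+}|\,d\Ha^2$ over $E\subset\Omega$, and let $\M$ be the family of minimizers.
\begin{itemize}
\item[(H1)] Each $E\in\M$ has trace $\chi_{\Sigma^+}$, and $\Gamma=\partial E\cap\Omega$ is smooth up to its boundary $\Sigma^0$, where it meets $\partial\Omega$ transversally.
\end{itemize}
This holds for every $\Sigma^0$ if $\Omega$ is strictly convex, by regularity theory \cite{HS} and the maximum principle.

Near $\Sigma^0$ we use coordinates $(\sigma,y)=(\sigma,y_1,y_2)$. Here $\sigma$ is arclength on $\Sigma^0$, $y_1$ is the signed geodesic distance from $\Sigma^0$ in $\partial\Omega$ (positive on $\Sigma^+$), and $y_2$ is the signed distance from $\partial\Omega$ (positive in $\Omega$). We identify the $y$-plane with the normal plane of $\Sigma^0$ at $\sigma$, and put $\HH=\{y_2>0\}$. For $\theta\in(0,\pi)$ let
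\[
\tau_\theta=(\cos\theta,\sin\theta),\qquad\nu_\theta=(\sin\theta,-\cos\theta).
\]
Each $E\in\M$ has a contact angle $\theta_E(\sigma)$. At $\sigma$, the inner conormal of $\Gamma$ is $\tau_{\theta_E}$ and the normal is $\nu_{\theta_E}$.

Let $b\in C^1(\Sigma^0\times\R;[0,s_+])$ satisfy $|b-s_+\chi_{\{y_1>0\}}|+|\partial_{y_1}b|\le Ce^{-c|y_1|}$. Define $b_\e$ on $\partial\Omega$ as $b(\sigma,y_1/\e)$ in a fixed neighborhood of $\Sigma^0$ and as $s_+\chi_{\Sigma^+}$ elsewhere. A configuration is \emph{admissible} if $(s,sn)=(t_\e,t_\e g_\e)$ on $\partial\Omega$. We assume the following about these data.
\begin{itemize}
\item[(H2)] The functions $t_\e\in H^1(\partial\Omega)$ take values in a fixed compact subset of $(-\frac12,1)$. The maps $g_\e$ and $g$ belong to $H^1(\partial\Omega;\Sp)$, and
\[
\e\int_{\partial\Omega}\big(|\nabla t_\e|^2+|\nabla g_\e|^2\big)\le C,\qquad
\frac1\e\int_{\partial\Omega}\big(|t_\e-b_\e|^2+|g_\e-g|^2\big)\to0 .
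\]
\item[(H3)] (Cases (A) and (B) only.) For a.e.\ $\sigma\in\Sigma^0$: if $\an(g(\sigma))\nu_\theta=0$ for exactly one $\theta\in(0,\pi)$, then $b(\sigma,\cdot)$ is a translate of $\xi(y_1\sin\theta)$.
\end{itemize}
The line tension is defined through a scalar problem in the half-plane:
\begin{gather*}
J_\theta(v)=\int_\HH\big|\sqrt\beta\,\nabla v-w(v)\nu_\theta\big|^2dy,\qquad
h(\sigma)=\int_\R\big(\phi(b(\sigma,y_1))-\alpha_0\chi_{\{y_1>0\}}\big)dy_1,\\
\kappa(\sigma,\theta)=\inf\big\{J_\theta(v):\ v\in H^1_{\rm loc}(\overline\HH;[0,s_+]),\ v(\cdot,0)=b(\sigma,\cdot)\big\},\\
\Li(E)=\int_{\Sigma^0}\big(\kappa(\sigma,\theta_E(\sigma))+h(\sigma)\cos\theta_E(\sigma)\big)d\sigma .
\end{gather*}
Finally, let $H^1_g(E)$ be the set of $n\in H^1(E;\Sp)$ with $n=g$ on $\Sigma^+$, and let $\D(E)$ be the infimum of $\F(E,\cdot)$ on this set.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)} and one of {\rm(A), (B), (C)}.
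\begin{itemize}
\item[\rm(i)] Let $(s_\e,n_\e)$ be admissible with $\E_\e(s_\e,n_\e)\le\alpha_0\m/\e+C$. Along a subsequence, $(s_\e,s_\e n_\e)\to s_+\chi_E(1,n)$ in $L^2(\Omega)$ for some $E\in\M$ and $n\in H^1_g(E)$, and
\[
\liminf_{\e\to0}\Big(\E_\e(s_\e,n_\e)-\frac{\alpha_0\m}\e\Big)\ge\F(E,n)+\Li(E).
\]
\item[\rm(ii)] Every pair $E\in\M$, $n\in H^1_g(E)$ is such a limit of admissible configurations for which $\E_\e-\alpha_0\m/\e\to\F(E,n)+\Li(E)$.
\end{itemize}
Consequently
\begin{equation}\label{exp}
\lim_{\e\to0}\Big(\inf\E_\e-\frac{\alpha_0\m}\e\Big)=\min_{E\in\M}\big\{\D(E)+\Li(E)\big\}.
\end{equation}
If this value is finite, minimizers subconverge to minimizers of $\F+\Li$.
\end{theorem}

The data of \cite[Theorem 1.2]{LW} correspond to $b=\xi(y_1\sin\theta_{E_0})$, where $E_0$ is the region bounded by the given surface. Here we read the distance to that surface as the distance to a smooth continuation of it. Transversality, and the bound on the range of $t_\e$, are used tacitly in the constructions of \cite{LW}.

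\begin{corollary}\label{cor}
Assume {\rm(H1), (H2)} and one of {\rm(A), (B), (C)}. Let $b=\xi(y_1\sin\theta_{E_0})$ with $E_0\in\M$ and $\D(E_0)<\infty$. Then
\begin{equation}\label{old}
\inf\E_\e=\frac{\alpha_0\m}\e+\D(E_0)+o(1)
\end{equation}
in each of the following situations:
\begin{itemize}
\item[\rm(a)] $\M=\{E_0\}$, whether or not the interface is strictly stable;
\item[\rm(b)] case {\rm(B)}, for arbitrary $\M$;
\item[\rm(c)] case {\rm(A)}, for arbitrary $\M$, if there is no component of $\Sigma^0$ to which $g$ is a.e.\ tangent.
\end{itemize}
\end{corollary}

In general \eqref{old} fails. Take case (C) with $\lambda=\mu=0$, let $\Omega$ be a ball, and let $\Sigma^+$ consist of two polar caps on which $g=e_3$ and $g=-e_3$ respectively. At the classical critical size of the caps, both a pair of discs and a catenoid have least area. Call the corresponding regions $E$ and $E_0$. Then $\D(E)=0<\D(E_0)$. Multiplying $F$ by a large constant does not change $\Li$, and makes $\D(E)+\Li(E)<\D(E_0)$.

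\medskip
Our second theorem concerns droplets in $\R^3$, under the constraint used in \cite{LW}:
\begin{equation}\label{vol}
|\{s\ge s_+\}|=|B_1| .
\end{equation}
Let $k_+=\sqrt{W''(s_+)/(2\beta)}$ and $A_+=\lim_{t\to\infty}e^{k_+t}(s_+-\xi(t))$.

\begin{theorem}\label{drop}
Assume one of {\rm(A), (B), (C)}. Under the constraint \eqref{vol},
\[
\inf\E_\e=\frac{4\pi\alpha_0}\e+\frac{4\pi\alpha_0}{k_+}\Big(1+\log\frac{W''(s_+)A_+^2}{\alpha_0\,\e}\Big)+\min_{n\in H^1(B_1;\Sp)}\F(B_1,n)+o(1).
\]
If $\E_\e(s_\e,n_\e)=\inf\E_\e+o(1)$, then after translations $(s_\e,s_\e n_\e)$ subconverges in $L^2(\R^3)$ to $s_+\chi_{B_1}(1,n)$, where $n$ minimizes $\F(B_1,\cdot)$.
\end{theorem}

The second term is absent from \cite[Theorem 1.3]{LW}, which therefore needs correction. The test function in \cite[Section 4.1]{LW} has its layer at radius $1+\e^\gamma$, and the resulting contribution of order $\e^{\gamma-1}$ is omitted there. The optimal layer lies at distance of order $\e|\log\e|$ from $\partial B_1$. The shape and the anchoring conditions found in \cite{LW} are unaffected.

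The last theorem shows that conditions like those in (A) and (B) are needed even at leading order.

\begin{theorem}\label{sharp}
Suppose that the constants do not depend on $\e$ and satisfy one of
\begin{itemize}
\item[\rm(A$'$)] $L_2=L_4=0$, $L_1\ge0$ and $L_3^2>4L_1K_1$;
\item[\rm(B$'$)] $L_1=L_3=0$, $L_2\ge0$ and $L_4^2>4L_2K_B$.
\end{itemize}
Then there is a potential $W$, symmetric on $[0,s_+]$, for which $\limsup_{\e\to0}\e\inf\E_\e<4\pi\alpha_0$ under \eqref{vol}. This holds for every $W$ if $L_3\le2K_1$ in {\rm(A$'$)}, or if $L_4\ge-2K_B$ in {\rm(B$'$)}.
\end{theorem}

Thus the threshold in (B) is optimal among conditions that do not involve $W$. We do not settle the equality $L_4^2=4L_2K_B$, nor the planar range $4L_1K_S\le L_3^2\le4L_1K_1$.

\medskip
The proofs rest on three observations.
\begin{itemize}
\item[(1)] Strict stability can be replaced by a first-order comparison. We collapse a tube of radius $O(\e)$ onto $\Sigma^0$ by a map that increases areas by a factor of at most $1+O(\e)$. The singular vector field we use is modelled on those in boundary monotonicity formulas \cite{Al}.
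\item[(2)] Inside the tube, a circular calibration isolates the nonnegative integrand of $J_\theta$. Completed squares of this kind are standard; see \cite{LL}.
\item[(3)] In case (C), the coupling between $\nabla s$ and the tangential derivatives of $n$ is asymptotically a null Lagrangian. This reduces the anchoring energy to a pointwise minimization.
\end{itemize}
We obtain strong anchoring from $L^2$ bounds on $\dv u$ or $\curl u$, in the spirit of \cite{GNSV,LWZ}. The use of rearrangement for droplets follows \cite{DFL}.

Section 2 treats the director energy. Section 3 proves Theorem \ref{main} and Corollary \ref{cor}. Sections 4 and 5 prove Theorems \ref{drop} and \ref{sharp}. Throughout, $\T$ denotes truncation to $[0,s_+]$.

\section{Estimates of the director energy}

In this section $(U,E)$ is either $(\Omega,E)$ with $E\in\M$, or $(B_2,B_1)$, and $\Gamma=\partial E\cap U$. Fix $d\in C^\infty(\overline U)$ that is positive in $E$, negative off $\overline E$, and zero only on $\overline\Gamma$. We require $|\nabla d|\le1$, and that near $\overline\Gamma$ it be the signed distance to a smooth continuation of $\Gamma$. Put $\nu=\nabla d$. A \emph{cutoff} is a function $\zeta\in C_c^\infty(U;[0,1])$ supported where $|\nu|=1$.

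In cases (A) and (B), \eqref{modes} shows that $Q$ is a uniformly positive definite quadratic form in $(\an(n)\nabla s,Z)$. For (B) we use $n\cdot Zn=0$. In case (C), for each $\delta>0$,
\begin{equation}\label{coerC}
Q\ge(1-\delta)F(n,Z)-C_\delta\,\e|\nabla s|^2 .
\end{equation}
In particular, in all cases $\beta|\nabla s|^2+Q$ is comparable to $|\nabla u|^2=|\nabla s|^2+|Z|^2$ for small $\e$.

We call $s_\e$ \emph{tight} if $s_\e\to s_+\chi_E$ in $L^1(U)$ and $\e G_\e(s_\e;U)\to\alpha_0\Ha^2(\Gamma)$. For such a sequence put
\[
\phi_\e=\phi(s_\e),\quad p_\e=\sqrt\e\,\nabla s_\e,\quad\rho_\e=\frac{w(s_\e)}{\sqrt{\beta\e}},\quad e_\e=\beta|p_\e|^2+\frac{W(s_\e)}\e .
\]
Since $e_\e\ge|\nabla\phi_\e|$, lower semicontinuity shows that $e_\e\,dx$ and $|\nabla\phi_\e|\,dx$ both converge to $\alpha_0\Ha^2\lfloor\Gamma$ as measures on $\overline U$. Hence $\nabla\phi_\e\,dx\to\alpha_0\nu\,\Ha^2\lfloor\Gamma$ there as well. From $\beta|p_\e-\rho_\e\nu|^2\le e_\e-\nu\cdot\nabla\phi_\e$ we obtain
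\begin{equation}\label{equi}
p_\e-\rho_\e\nu\to0\ \text{ in }L^2(U),\qquad\rho_\e^2-\frac{\nu\cdot\nabla\phi_\e}{2\beta}\to0\ \text{ in }L^1(U).
\end{equation}

Two further facts are needed in case (C). First, let $v\perp n$ and $c=n\cdot\nu$ with $|\nu|=1$. Write $v_1$ for the component of $v$ along $\nu-cn$, and $v_2$ for the other one. Then
\[
F(n,v\otimes\nu)=\big(K_1(1-c^2)+K_Bc^2\big)v_1^2+\big((k_2+\alpha)(1-c^2)+K_Bc^2\big)v_2^2 .
\]
Therefore
\begin{equation}\label{gmin}
\gamma(n,\nu)=\min_{v\perp n}\big\{\lambda c^2+\mu c\,(v\cdot\nu)+F(n,v\otimes\nu)\big\},
\end{equation}
and the minimizer is the smooth function $\mathbf v(n,\nu)=-\mu c(\nu-cn)/\big(2K_1(1-c^2)+2K_Bc^2\big)$.

Second, suppose that $s_\e$ is tight and $Z_\e=s_\e\nabla n_\e$ is bounded in $L^2(U)$. Suppose also that $n_\e\to n$ a.e.\ in $E$ and $Z_\e\rightharpoonup s_+\nabla n$ in $L^2(E)$. Then, for every cutoff,
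\begin{equation}\label{trace}
\int_U\zeta\rho_\e^2\,\gamma(n_\e,\nu)\,dx\to\frac{\alpha_0}{2\beta}\int_\Gamma\zeta\,\gamma(n,\nu)\,d\Ha^2 .
\end{equation}
Indeed, by \eqref{equi} the left side equals $-\frac1{2\beta}\int\phi_\e\dv(\zeta\gamma(n_\e,\nu)\nu)+o(1)$. Here $\phi_\e\nabla n_\e=(\phi_\e/s_\e)Z_\e$, and $\phi_\e/s_\e$ is bounded and tends to $(\alpha_0/s_+)\chi_E$ in measure. We pass to the limit and apply the divergence theorem in $E$.

\subsection{Upper bound estimates}

\begin{lemma}\label{dirup}
Let $\bar n\in H^1(U;\Sp)$ with $\F(E,\bar n)<\infty$, and let $s_\e$ be tight with $0\le s_\e\le s_+$.

In cases {\rm(A)} and {\rm(B)}, put $\Theta=\limsup\int_U|\an(\bar n)\nabla s_\e|^2$. Then
\[
\limsup\int_UQ(s_\e,\bar n)\le\F(E,\bar n)+C(\Theta+\sqrt\Theta).
\]
Moreover, for every $c>0$,
\begin{equation}\label{hardy}
\e^{-2}\int_Ue^{-c|d|/\e}\,|\an(\bar n)\nu|^2\,dx\to0 .
\end{equation}

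In case {\rm(C)}, for each $\eta>0$ there are $n_\e\in H^1(U;\Sp)$, equal to $\bar n$ near $\partial U$ and converging uniformly to $\bar n$, with $\limsup\int_UQ(s_\e,n_\e)\le\F(E,\bar n)+\eta$.
\end{lemma}

\begin{proof}
The first inequality follows from the Cauchy-Schwarz inequality and dominated convergence. The function $f=\an(\bar n)\nu\in H^1(U)$ has zero trace on $\Gamma$, so $f/d\in L^2(U)$ by Hardy's inequality. Near $\Sigma^0$ one applies it in the coordinates $(\sigma,d,y_2)$, which are regular by transversality. The factor $(d/\e)^2e^{-c|d|/\e}$ is bounded and tends to zero pointwise. This gives \eqref{hardy}.

In case (C), fix a cutoff $\zeta$ and a small $\delta>0$, and set
\[
n_\e=\frac{m_\e}{|m_\e|},\qquad m_\e=\bar n+\sqrt\e\,\zeta\,\log\big(\max(s_\e,\delta)\big)\,\mathbf v(\bar n,\nu).
\]
Note that $|m_\e|\ge1$. With $\zeta_\e=\zeta\chi_{\{s_\e>\delta\}}$, \eqref{equi} gives
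\[
Z_\e=s_\e\nabla\bar n+\zeta_\e\rho_\e\,\mathbf v\otimes\nu+o(1)\quad\text{in }L^2 .
\]
Since $\rho_\e$ concentrates on $\Gamma$, we have $\int\rho_\e|\nabla\bar n|\to0$. By \eqref{gmin},
\[
\int_UQ\le\int_Us_\e^2F(\bar n,\nabla\bar n)+\int_U\zeta\rho_\e^2\gamma(\bar n,\nu)+C\int_U(1-\zeta_\e)\rho_\e^2+o(1).
\]
Lower semicontinuity of the variation of $\max(\phi_\e,\phi(\delta))$ shows that $\limsup\int_{\{s_\e\le\delta\}}|\nabla\phi_\e|\le\phi(\delta)\Ha^2(\Gamma)$. So the last integral is at most $C\phi(\delta)+C\int_\Gamma(1-\zeta)+o(1)$. Use \eqref{trace}, and choose $\delta$ and $\int_\Gamma(1-\zeta)$ small.
\end{proof}

\subsection{Lower bound estimates}

\begin{lemma}\label{dirlow}
Let $s_\e$ be tight and $\int_UQ(s_\e,n_\e)\le C$. Along a subsequence, $s_\e n_\e\to s_+\chi_En$ in $L^2(U)$ with $n\in H^1(E;\Sp)$, and
\[
\liminf\int_UQ(s_\e,n_\e)\ge\F(E,n).
\]
If $U=\Omega$ and the configurations are admissible, then $n=g$ on $\Sigma^+$.
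\end{lemma}

\begin{proof}
In all cases $Z_\e$ is bounded in $L^2$, so we may assume $Z_\e\rightharpoonup Z$. We have
\[
\nabla(\phi_\e n_\e)=n_\e\otimes\nabla\phi_\e+(\phi_\e/s_\e)Z_\e .
\]
Thus $\phi_\e n_\e$ is bounded in $BV$, and subconverges a.e.\ to $\alpha_0\chi_En$ with $|n|=1$. At positive distance from $\Gamma$ the first term on the right tends to zero in $L^1$, so the convergence there is weak in $W^{1,1}$. Hence $n\in H^1(E)$ and $Z=s_+\nabla n$ in $E$. The traces also converge locally on $\Sigma^+$, which gives $n=g$ there by (H2).

\emph{Cases} (A) \emph{and} (B). Here $\an(n_\e)\nabla s_\e$ is bounded in $L^2(U)$. For $u_\e=s_\e n_\e$,
\[
\dv u_\e=\nabla s_\e\cdot n_\e+s_\e\dv n_\e,\qquad\curl u_\e=\nabla s_\e\wedge n_\e+s_\e\curl n_\e .
\]
So the divergence of $\chi_En$ in case (A), and its curl in case (B), belongs to $L^2(U)$. The part carried by $\Gamma$ must vanish, that is, $\an(n)\nu=0$ on $\Gamma$. The same identities give $\an(n_\e)\nabla s_\e\rightharpoonup0$ in $L^2(E)$. Now $Q$ is a nonnegative quadratic form in $(\an(n_\e)\nabla s_\e,Z_\e)$ whose coefficients converge boundedly a.e.\ in $E$. Weak lower semicontinuity gives the claim.

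\emph{Case} (C). Fix a cutoff $\zeta$. By \eqref{coerC}, \eqref{equi} and lower semicontinuity,
\begin{equation}\label{offlayer}
\liminf\int_U(1-\zeta)Q\ge(1-\delta)s_+^2\int_E(1-\zeta)F(n,\nabla n)-C_\delta\int_\Gamma(1-\zeta).
\end{equation}
In $\int\zeta Q$ we may replace $p_\e$ by $\rho_\e\nu$, at a cost $o(1)$. The resulting integrand is convex in $Z_\e$. Its tangent plane at $\rho_\e\mathbf v\otimes\nu$ bounds it from below by
\[
\rho_\e^2\gamma(n_\e,\nu)+\rho_\e\,M(n_\e,\nu):(Z_\e-\rho_\e\mathbf v\otimes\nu),
\]
where $M$ is a smooth matrix function with $n^TM=0$. The minimality in \eqref{gmin} says that $M\nu=0$. So the last term equals $\rho_\e M:Z_\e$.

Put $N_{ijk}=M_{ij}\nu_k-M_{ik}\nu_j$. From $M\nu=0$ and \eqref{equi},
\begin{equation}\label{null}
\int\zeta\rho_\e M:Z_\e=\sqrt\e\int\zeta N_{ijk}\,s_\e\,\partial_ks_\e\,\partial_jn_{\e,i}+o(1).
\end{equation}
Let $q=\frac12(s_\e^2-a^2)_+$ with $a>0$. On $\{|s_\e|>a/2\}$ the map $n_\e$ agrees with the $H^1$ map $s_\e u_\e/\max(s_\e^2,a^2/4)$. Since $N$ is antisymmetric in $j,k$, we have $\int\partial_k(\zeta qN_{ijk})\,\partial_jn_{\e,i}=0$. Hence
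\[
\Big|\int\zeta N_{ijk}\,\partial_kq\,\partial_jn_{\e,i}\Big|\le C_\zeta\int\big(|Z_\e|+|Z_\e|^2\big)\le C_\zeta .
\]
Letting $a\to0$, we see that \eqref{null} tends to zero. By \eqref{trace}, $\liminf\int\zeta Q\ge\frac{\alpha_0}{2\beta}\int_\Gamma\zeta\gamma(n,\nu)$. Add \eqref{offlayer}, let $\zeta\to1$ on $\Gamma$ and $\zeta\to0$ off $\Gamma$, and then let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a fixed $E\in\M$ we write $\theta=\theta_E(\sigma)$, $\tau=\tau_\theta$ and $\nu_\theta=\nu_{\theta_E(\sigma)}$. In the coordinates $(\sigma,y)$ the metric is smooth and equals $d\sigma^2+dy^2+O(|y|)$. Also $d=y\cdot\nu_\theta+O(|y|^2)$. For $v$ with values in $[0,s_+]$ and any unit vector $z$,
\begin{equation}\label{square}
\beta|\nabla v|^2+W(v)=\big|\sqrt\beta\,\nabla v-w(v)z\big|^2+z\cdot\nabla\phi(v).
\end{equation}

\subsection{The half-plane problem}

Let $v_i$ be defined on half-discs exhausting $\HH$, with values in $[0,s_+]$ and traces converging to $b(\sigma,\cdot)$ in $L^2_{\rm loc}$. Let $z_i\to\nu_\theta$ locally uniformly. Weak compactness in $H^1_{\rm loc}(\overline\HH)$ and lower semicontinuity give
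\begin{equation}\label{lsc}
\kappa(\sigma,\theta)\le\liminf_i\int\big|\sqrt\beta\,\nabla v_i-w(v_i)z_i\big|^2dy .
\end{equation}
The same argument shows that $\kappa$ is attained and lower semicontinuous. Testing with
\[
\T\big(\xi(y\cdot\nu_\theta)+(1-y_2)_+(b-\xi(y_1\sin\theta))\big)
\]
shows that $\kappa(\sigma,\theta_E(\sigma))$ is bounded. If $b(\sigma,\cdot)$ is a translate of $\xi(y_1\sin\theta)$, then $\kappa(\sigma,\theta)=0$.

\begin{lemma}\label{cell}
In cases {\rm(A)} and {\rm(B)}, assume that $\an(g(\sigma))\nu_\theta=0$ for a.e.\ $\sigma$. For each $\eta>0$ there are $R>0$ and $\omega\in C^\infty(\Sigma^0;H^1(\HH))$, vanishing for $|y|\ge R$ and with trace in $C^\infty(\Sigma^0;H^1(\R))$, with the following properties. The function $v=\T(\xi(y\cdot\nu_\theta)+\omega)$ and its trace $v^0$ on $\Sigma^0\times\R$ satisfy
\[
\int_{\Sigma^0}J_\theta(v)\le\int_{\Sigma^0}\kappa+\eta,\qquad\|v^0-b\|_{L^1}+\|v^0-b\|_{L^2}\le\eta,\qquad\|\partial_{y_1}v^0\|_{L^2}\le C,
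\]
with $C$ independent of $\eta$. In cases {\rm(A)} and {\rm(B)}, also $\int_{\Sigma^0}\int_\HH|\an(g(\sigma))\nabla_yv|^2\le\eta$.
\end{lemma}

\begin{proof}
By lower semicontinuity, the pairs $(\sigma,v)$ such that $v$ attains $\kappa(\sigma,\theta)$ form a Borel subset of $\Sigma^0\times L^2_{\rm loc}$. The measurable selection theorem gives minimizers $v_*(\sigma,\cdot)$ depending measurably on $\sigma$. For large $k$ define
\[
\ell_k=(k-|y|/k^2)_+,\qquad v_k^\pm=\xi(y\cdot\nu_\theta\pm\ell_k),\qquad v_k=\max\big(v_k^-,\min(v_*,v_k^+)\big).
\]
Then $v_k=\xi(y\cdot\nu_\theta)$ for $|y|\ge k^3$. Integrating first in the direction $\nu_\theta$, we find
\[
J_\theta(v_k^\pm)=\beta\int\xi'(y\cdot\nu_\theta\pm\ell_k)^2|\nabla\ell_k|^2\le Ck^3k^{-4}.
\]
At a.e.\ point, $v_k$ and its gradient agree with those of $v_*$, $v_k^+$ or $v_k^-$. So $J_\theta(v_k)\le\kappa+C/k$. For the same reason the $y_1$-derivative of the trace of $v_k$ is bounded in $L^2(\R)$, uniformly in $k$ and $\sigma$. This trace lies between $b$ and $\xi(y_1\sin\theta)$ and converges pointwise to $b$. Hence it converges in $L^1\cap L^2$.

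In cases (A) and (B), there are two possibilities at a.e.\ $\sigma$. If $\an(g(\sigma))$ vanishes on the normal plane, then $\an(g)\nabla_yv_k=0$. Otherwise $\theta$ is the unique angle in (H3), so $\kappa=0$. Since $\an(g)\nu_\theta=0$, we then have $\int_\HH|\an(g)\nabla_yv_k|^2\le CJ_\theta(v_k)\le C/k$.

Fix $k$ large, and let $\omega$ be a mollification of $v_k-\xi(y\cdot\nu_\theta)$ in the variable $\sigma$. These mollifications converge in $L^2(\Sigma^0;H^1(\HH))$, and their traces converge in $L^2(\Sigma^0;H^1(\R))$. Truncation and all the quantities in the statement are continuous under this convergence.
\end{proof}

\subsection{Refined energy upper bounds}

Let $E\in\M$ and $n\in H^1_g(E)$. We construct configurations converging to this pair, first assuming $\F(E,n)<\infty$. The constants $C$ in this subsection do not depend on $\eta$.

\emph{Step 1: extension of the director.} Let $\bar g\in H^1(\Omega;\R^3)$ extend $g$. Reflect $n-\bar g$ across $\Gamma$, using a partition of unity and the coordinates $(\sigma,d,y_2)$ near $\Sigma^0$. This extends $n-\bar g$ to an element of $H^1_0(\Omega)$. The extension lemma of \cite{HKL} states that an $H^1$ map from a bounded Lipschitz domain to $\R^3$, whose trace lies in $\Sp$, can be replaced by an $\Sp$-valued $H^1$ map with the same trace. Applying it in $\Omega\setminus\overline E$, we obtain $\bar n\in H^1(\Omega;\Sp)$ with $\bar n=n$ in $E$ and $\bar n=g$ on $\partial\Omega$.

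Poincar\'e's inequality on the cross-sections of the tube gives, for every $R$,
\begin{equation}\label{blow}
\int_{\Sigma^0}\int_{\HH\cap B_R}|\bar n(\sigma,\e y)-g(\sigma)|^2\,dy\,d\sigma\le C_R\int_{\{|y|<R\e\}}|\nabla\bar n|^2+C_R\,\e\int_{\partial\Omega}|\nabla g|^2\to0 .
\end{equation}
In cases (A) and (B), \eqref{blow} and \eqref{hardy} show that
\begin{equation}\label{compat}
\an(g(\sigma))\nu_\theta=0\quad\text{for a.e. }\sigma\in\Sigma^0 .
\end{equation}

\emph{Step 2: the order parameter.} Take $R$, $\omega$ and $v$ from Lemma \ref{cell}, and put
\[
s^0_\e=\xi(d/\e),\qquad s_\e=\T\big(s^0_\e+\omega(\sigma,y/\e)\big).
\]
By transversality, the area of $\{d=t\}\cap\Omega$ is a smooth function of $t$ near $0$. The co-area formula and \eqref{center} therefore give $G_\e(s_\e^0)=\alpha_0\m/\e+o(1)$.

The two functions differ only where $|y|<R\e$. There $s_\e(\sigma,\e y)\to v$ and $s_\e^0(\sigma,\e y)\to\xi(y\cdot\nu_\theta)$ in $L^2(\Sigma^0;H^1(\HH\cap B_R))$, while the $\sigma$-derivatives contribute $o(1)$ to the energy. By \eqref{square} and the divergence theorem,
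\[
G_\e(s_\e)-G_\e(s^0_\e)\to\int_{\Sigma^0}\Big(J_\theta(v)+\cos\theta\int_\R\big[\phi(v^0)-\phi(\xi(y_1\sin\theta))\big]dy_1\Big)d\sigma .
\]
By \eqref{center}, this is at most $\Li(E)+C\eta$. In particular $s_\e$ is tight.

In cases (A) and (B), use \eqref{hardy} outside the tube and \eqref{blow} inside it to get
\[
\int_\Omega|\an(\bar n)\nabla s_\e|^2\to\int_{\Sigma^0}\int_\HH|\an(g)\nabla_yv|^2\le\eta .
\]
So in all three cases Lemma \ref{dirup} provides directors $n_\e$, equal to $g$ on $\partial\Omega$, with
\begin{equation}\label{almost}
\limsup\Big(\E_\e(s_\e,n_\e)-\frac{\alpha_0\m}\e\Big)\le\F(E,n)+\Li(E)+C\sqrt\eta .
\end{equation}

\emph{Step 3: the boundary values.} On $\partial\Omega$ set $f_\e=s_\e g$ and $\tilde f_\e=(\T t_\e)g_\e$. By Lemma \ref{cell} and (H2),
\begin{gather*}
\limsup\frac1\e\int_{\partial\Omega}\big(|f_\e-\tilde f_\e|^2+|t_\e-\T t_\e|^2\big)\le C\eta^2,\\
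\limsup\int_{\partial\Omega}\Big(\e|\nabla f_\e|^2+\e|\nabla\tilde f_\e|^2+\frac{W(t_\e)}\e\Big)\le C .
\end{gather*}
Compress $(s_\e,n_\e)$ into $\{{\rm dist}(\cdot,\partial\Omega)>2\eta\e\}$ by a diffeomorphism along the normals whose differential is $I+O(\eta\e)$. The gradient part of the energy is uniformly positive definite, so the energy is multiplied by at most $1+C\eta\e$. It therefore increases by at most $C\eta$.

In the layer $\eta\e<y_2<2\eta\e$, interpolate $u$ linearly between $\tilde f_\e$ and $f_\e$, and put $s=|u|$. In the layer $0<y_2<\eta\e$, put $n=g_\e$ and interpolate $s$ linearly between $t_\e$ and $\T t_\e$. Since $\sqrt W$ is Lipschitz on compact subintervals, the two layers cost at most $C\eta+C\eta^{-1}\eta^2+o(1)$. The resulting configuration is admissible and still satisfies \eqref{almost}.

A diagonal sequence with $\eta\to0$ gives the upper bound in (ii). If $\F(E,n)=\infty$, the same construction with $\omega=(1-y_2)_+(b-\xi(y_1\sin\theta))$, cut off for large $|y_1|$, gives admissible configurations with the required $L^2$ limit. In either case, equality in (ii) will follow from (i).

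\subsection{Refined energy lower bounds}

For $v\in BV(\Omega;[0,\alpha_0])$, the co-area formula gives
\begin{equation}\label{plateau}
\mathcal P(v):=|Dv|(\Omega)+\int_{\partial\Omega}|v-\alpha_0\chi_{\Sigma^+}|\,d\Ha^2\ge\alpha_0\m ,
\end{equation}
and $\mathcal P$ is lower semicontinuous in $L^1$. Let $S_R=\{|y_1|<R\e\}\subset\partial\Omega$. We have $|\phi(t)-\phi(b)|\le C(w(b)+|t-b|)|t-b|$ and $|\nabla\phi(t)|\le C(w(b)+|t-b|)|\nabla t|$. So (H2) and the Cauchy-Schwarz inequality give $\int_{\partial\Omega}|\phi(t_\e)-\phi(b_\e)|=o(\e)$ and
\begin{equation}\label{tail}
\limsup_{\e\to0}\int_{\partial\Omega\setminus S_R}\Big(\frac{|\phi(t_\e)-\alpha_0\chi_{\Sigma^+}|}\e+|\nabla\phi(t_\e)|\Big)d\Ha^2\le Ce^{-cR}.
\end{equation}

Let $(s_\e,n_\e)$ be as in (i). In all cases $\E_\e\ge(1-C\e)G_\e$. Hence $\mathcal P(\phi_\e)\le\e G_\e(s_\e)+o(1)\le\alpha_0\m+o(1)$ and $\int W(s_\e)\to0$. By compactness in $BV$, $s_\e$ subconverges in $L^2$ to $s_+\chi_E$ with $E\in\M$. By (H1), $s_\e$ is tight.

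For $R\ge1$ define
\[
D_R(\sigma)=\{y:|y+R\tau|\le2R\},\qquad\mathcal K_\e=\{(\sigma,y):y\in\e D_R(\sigma)\}.
\]
The next lemma takes the place of strict stability.

\begin{lemma}\label{collapse}
With constants independent of $R$,
\[
\liminf_{\e\to0}\frac1\e\Big(\int_{\Omega\setminus\mathcal K_\e}|\nabla\phi_\e|\,dx-\alpha_0\m\Big)\ge-\alpha_0R\,\Ha^1(\Sigma^0)-CRe^{-cR}.
\]
\end{lemma}

\begin{proof}
Extend $\phi_\e$ to $y_2<0$ by its boundary values, independently of $y_2$. Let $\psi(|y|)$ be a fixed smooth function with values in $[0,1]$, equal to $1$ near $y=0$ and supported in the coordinate tube. Define
\[
X=R\,\psi(|y|)\Big(\frac{2y}{|y|}-\tau\Big),\qquad\Psi(\sigma,y)=(\sigma,y+\e X),
\]
and let $\Psi$ be the identity outside the tube. Where $\psi=1$,
\[
y+\e X+\e R\tau=(|y|+2R\e)\,y/|y| .
\]
Elsewhere $\Psi$ is $C^1$-close to the identity. So for small $\e$, $\Psi$ is a diffeomorphism from the complement of $\Sigma^0$ onto the complement of $\mathcal K_\e$. We apply \eqref{plateau} to $v=\phi_\e\circ\Psi$.

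\emph{Terms outside $\Omega$.} The image of $\overline\HH\setminus\{0\}$ lies in $\{y_2\ge-R\e\sin\theta\}$. The disc $D_R$ contains the rectangle $[-R,R]\times[-R\sin\theta,0]$. Hence
\begin{equation}\label{outside}
\Psi(\overline\Omega\setminus\Sigma^0)\setminus\Omega\subset\{-R\e\le y_2\le0\}\setminus\{|y_1|<R\e\}.
\end{equation}
Points of $\partial\Omega$ are mapped into this set, and the sign of $y_1$ is preserved. By \eqref{tail}, the boundary term of $\mathcal P(v)$ is at most $\e(Ce^{-cR}+o(1))$. Also by \eqref{tail}, the integral of $|\nabla\phi_\e|$ over the set \eqref{outside} is at most $\e(CRe^{-cR}+o(1))$.

\emph{The Jacobian.} Let $j_\e(x,e)$ be the Jacobian of $\Psi^{-1}$ at $x$ on the plane $e^\perp$, and let $\nu_\e=\nabla\phi_\e/|\nabla\phi_\e|$. A change of variables gives
\[
\int_\Omega|\nabla v|=\int_{\Psi(\Omega)}j_\e(x,\nu_\e)|\nabla\phi_\e| .
\]
In coordinates, $D\Psi=I+a\Pi+O_R(\e)$. Here $a=2R\e\psi/|y|\ge0$, and $\Pi$ is the orthogonal projection onto the angular direction of the $y$-plane. The metric differs from the Euclidean one by $O(|y|)$, and $a|y|=O_R(\e)$. So, in the true metric at the base point,
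\[
|(I+a\Pi)e|^2\ge|e|^2+2a\big(|\Pi e|^2-C|y||e|^2\big)\ge(1-C_R\e)|e|^2 .
\]
Moving the base point by $O_R(\e)$ changes the metric by a factor $1+O_R(\e)$. Thus $j_\e\le1+C_R\e$ everywhere. On $\{|y|>\delta\}$ the field $X$ is smooth, and there $j_\e(x,e)=1-\e\dv_{e^\perp}X+O_{R,\delta}(\e^2)$.

Combining these estimates,
\begin{align*}
\alpha_0\m\le{}&\int_{\Omega\setminus\mathcal K_\e}|\nabla\phi_\e|+C_R\,\e\int_{\Omega\cap\{|y|\le\delta\}}|\nabla\phi_\e|\\
&-\e\int_{\Omega\cap\{|y|>\delta\}}(\dv_{\nu_\e^\perp}X)\,|\nabla\phi_\e|+\e\big(CRe^{-cR}+o(1)\big).
\end{align*}

\emph{Passage to the limit.} The second integral has a limit of size $O(\delta)$. For the third we use Reshetnyak's theorem \cite[Theorem 2.39]{AFP}: if vector measures converge weakly on an open set and their total masses converge, then so do the integrals of any bounded continuous function of position and direction. The third integral therefore tends to $\alpha_0\int_{\Gamma\cap\{|y|>\delta\}}\dv_\Gamma X$. Since $\Gamma$ is minimal, this is a boundary integral over $\Gamma\cap\{|y|=\delta\}$. As $\delta\to0$, the outer conormal tends to $-\tau$ and $X$ tends to $R\tau$. So the boundary integral tends to $-\alpha_0R\,\Ha^1(\Sigma^0)$. The lemma follows.
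\end{proof}

It remains to estimate the energy in $\mathcal K_\e$. Put $\hat s_\e(\sigma,y)=\T s_\e(\sigma,\e y)$. Dropping the $\sigma$-derivative,
\[
G_\e(s_\e;\Omega\cap\mathcal K_\e)\ge(1-C_R\e)\int_{\Sigma^0}\int_{D_R\cap\HH}\big(\beta|\nabla_y\hat s_\e|^2+W(\hat s_\e)\big).
\]
By Lemma \ref{collapse} and the energy bound, the left side is bounded for fixed $R$. So the factor $1-C_R\e$ costs only $o(1)$.

Let $f_R(y)=|y+R\tau|-R$ and $z_R=(\partial_2f_R,-\partial_1f_R)$. On $D_R\cap\overline\HH$, $z_R$ is a divergence-free unit field, and it is tangent to $\partial D_R$. As $R\to\infty$, $\nabla f_R\to\tau$ and $z_R\to\nu_\theta$ locally uniformly. Since $f_R(0)=0$ and $f_R=R$ on $\partial D_R$,
\[
\int_{D_R\cap\HH}z_R\cdot\nabla\phi(\hat s_\e)=\alpha_0R+\int_{D_R\cap\partial\HH}\partial_1f_R\,\big(\phi(\hat s_\e)-\alpha_0\chi_{\{y_1>0\}}\big)dy_1 .
\]
After integration in $\sigma$, the last term tends to $\int_{\Sigma^0}h\cos\theta$ as $\e\to0$ and then $R\to\infty$.

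Now use \eqref{square} with $z=z_R$ inside $\mathcal K_\e$, and Lemma \ref{collapse} outside it. The terms $\alpha_0R\,\Ha^1(\Sigma^0)$ cancel. Choose $\e_i\to0$ realizing the lower limit of $G_\e(s_\e)-\alpha_0\m/\e$, and $R_i\to\infty$ sufficiently slowly. Then
\[
G_{\e_i}(s_{\e_i})-\frac{\alpha_0\m}{\e_i}\ge\int_{\Sigma^0}\int_{D_{R_i}\cap\HH}\big|\sqrt\beta\,\nabla_y\hat s_{\e_i}-w(\hat s_{\e_i})z_{R_i}\big|^2+\int_{\Sigma^0}h\cos\theta-o(1).
\]
By (H2), after passing to a subsequence, the trace of $\hat s_{\e_i}(\sigma,\cdot)$ converges to $b(\sigma,\cdot)$ in $L^2_{\rm loc}$ for a.e.\ $\sigma$. Fatou's lemma and \eqref{lsc} give
\[
\liminf\Big(G_\e(s_\e)-\frac{\alpha_0\m}\e\Big)\ge\Li(E).
\]
In particular $\int_\Omega Q\le C$, and Lemma \ref{dirlow} completes the proof of (i). Formula \eqref{exp} and the convergence of minimizers follow from (i) and (ii) in the usual way. \qed

\subsection{Proof of Corollary \ref{cor}}

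In cases (A) and (B), \eqref{compat} holds for $E_0$, and this implies (H3). By \eqref{center}, $h=0$. Hence $\Li(E_0)=0$, and (a) follows from \eqref{exp}.

For (b) and (c), it suffices to show that $E\in\M$ and $\D(E)<\infty$ imply $E=E_0$. Both sets satisfy \eqref{compat}. Each component of $\Sigma^0$ has a subset of positive length on which $\an(g)$ does not vanish on the normal plane. So each component contains a point where $\theta_E=\theta_{E_0}$.

By submodularity of the perimeter, $E'=E\cap E_0$ belongs to $\M$. It has the same contact angle at these points. Its interface lies on one side of the interface of $E_0$, and has the same boundary. By Hopf's boundary lemma and unique continuation, the components of the two interfaces through such a point coincide. Every component has nonempty boundary, because $\R^3$ contains no closed minimal surface. Thus $E'=E_0$, and in the same way $E'=E$. \qed

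\section{Proof of Theorem \ref{drop}}

Let $\mathsf g_\e$ be the infimum of $G_\e$ under \eqref{vol}, and put
\[
\Phi_\e(s)=2\int_0^s\sqrt{\beta(W+2\e\phi)},\qquad0\le s\le s_+ .
\]
The difference $\Phi_\e'-\phi'$ is at most $C\e s$ near $0$, and at most $C\e/(s_+-s+\sqrt\e)$ near $s_+$. So $0\le\Phi_\e-\phi\le C\e|\log\e|\,s^2$.

Let $s\in H^1(\R^3)$ be radial and nonincreasing, with $s=s_+$ on $B_1$. Completing a square and integrating by parts gives
\begin{align}\label{radial}
\frac{G_\e(s)}{4\pi}={}&\frac{\Phi_\e(s_+)}\e+\int_1^\infty\Big(\sqrt\beta\,s'+\frac{\sqrt{W(s)+2\e\phi(s)}}\e\Big)^2r^2dr\\
&+\frac2\e\int_1^\infty r\,(\Phi_\e-\phi)(s)\,dr-\frac2\e\int_1^\infty r(r-1)\phi(s)\,dr .\nonumber
\end{align}

\begin{lemma}\label{Phi}
$\displaystyle\Phi_\e(s_+)=\alpha_0+\frac{\e\alpha_0}{k_+}\Big(1+\log\frac{W''(s_+)A_+^2}{\alpha_0\e}\Big)+o(\e)$.
\end{lemma}

\begin{proof}
Put $x=s_+-s$. Near $s_+$ we have $W=\beta k_+^2x^2+O(x^3)$ and $\phi=\alpha_0+O(x^2)$. We compare
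\[
I_\e=\frac{4\sqrt\beta\,\phi}{\sqrt{W+2\e\phi}+\sqrt W}\quad\text{with}\quad
I^0_\e=\frac{4\sqrt\beta\,\alpha_0}{\sqrt{\beta k_+^2x^2+2\e\alpha_0}+\sqrt\beta k_+x}.
\]
The integral of $I_\e$ over $(0,s_+)$ is $(\Phi_\e(s_+)-\alpha_0)/\e$. Near $x=0$ the numerators differ by $O(x^2)$, the denominators differ by $O(x^2)$, and both denominators are at least $cx$. Away from $x=0$ both functions are bounded. By dominated convergence,
\[
\int_0^{s_+}(I_\e-I_\e^0)\,ds\to2\int_0^{s_+}\Big(\frac{\sqrt\beta\,\phi}{\sqrt W}-\frac{\alpha_0}{k_+x}\Big)ds=\frac{2\alpha_0}{k_+}\log\frac{A_+}{s_+}.
\]
For the last equality, integrate up to $s=\xi(t)$. The first term gives $\int_{-\infty}^t\phi(\xi)=\alpha_0t+o(1)$, by \eqref{center}. The second gives $\alpha_0t+(\alpha_0/k_+)\log(s_+/A_+)+o(1)$. Finally, an elementary integration yields
\[
\int_0^{s_+}I^0_\e\,ds=\frac{\alpha_0}{k_+}\Big(1+\log\frac{2\beta k_+^2s_+^2}{\alpha_0\e}\Big)+O(\e).\qedhere
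\]
\end{proof}

\subsection{Refined upper bounds}

Let $\bar s_\e=s_+$ on $B_1$. For $r>1$, let it solve $\e\sqrt\beta\,\bar s_\e'=-\sqrt{W(\bar s_\e)+2\e\phi(\bar s_\e)}$. It satisfies \eqref{vol}. Define $r_\e$ by $\bar s_\e(r_\e)=s_+/2$. The quantity $\e|\bar s_\e'|$ is comparable to $s_+-\bar s_\e+\sqrt\e$ on $(1,r_\e)$, and to $\bar s_\e$ on $(r_\e,\infty)$. Hence
\begin{equation}\label{decay}
r_\e-1\le C\e|\log\e|,\qquad\e|\bar s_\e'|+|\bar s_\e-s_+\chi_{\{r<r_\e\}}|\le Ce^{-c|r-r_\e|/\e}.
\end{equation}
In \eqref{radial} the square vanishes, and the next term is $O(\e\log^2\e)$. Thus
\begin{equation}\label{gup}
\mathsf g_\e\le G_\e(\bar s_\e)\le\frac{4\pi}\e\Phi_\e(s_+)+o(1).
\end{equation}
At an exponentially small cost, we cut $\bar s_\e$ off radially so that it vanishes for $r\ge3/2$.

Let $n\in H^1(B_1;\Sp)$ have $\F(B_1,n)<\infty$. Such maps exist: take $x/|x|$ in cases (B) and (C). In case (A), normalize the field $(1+|x|^2)e_3-2x_3x$, which is tangent to $\partial B_1$ and has only the nondegenerate zeros $\pm e_3$. Extend $n$ to $\bar n\in H^1(B_2;\Sp)$ by inversion.

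The sequence $\bar s_\e(r_\e\,\cdot)$ is tight in $B_2$. In cases (A) and (B) it has $\Theta=0$, by \eqref{decay} and \eqref{hardy}. Apply Lemma \ref{dirup} and undo the dilation, which multiplies $\int Q$ by $r_\e\to1$. We obtain
\begin{equation}\label{dropup}
\inf\E_\e\le\frac{4\pi}\e\Phi_\e(s_+)+\F(B_1,n)+o(1).
\end{equation}

\subsection{Refined lower bounds}

We first show that
\begin{equation}\label{glow}
\mathsf g_\e\ge\frac{4\pi}\e\Phi_\e(s_+)-o(1).
\end{equation}
Truncation by $\T$ and symmetric decreasing rearrangement preserve \eqref{vol}. By the P\'olya-Szeg\H o inequality they do not increase $G_\e$. So it suffices to consider $s$ as in \eqref{radial}. By \eqref{gup}, we may also assume $\e G_\e(s)\le4\pi\alpha_0+C\e|\log\e|$. We must show that $\int_1^\infty r(r-1)\phi(s)\,dr=o(\e)$.

Since
\[
\e G_\e(s)\ge4\pi\int_1^\infty r^2|\phi(s)'|\,dr=4\pi\alpha_0+8\pi\int_1^\infty r\phi(s)\,dr,
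\]
we have $\int_1^\infty r\phi(s)\,dr\le C\e|\log\e|$. Put $r_*=1+\sqrt\e$. The interval $(1,r_*)$ contributes $O(\e^{3/2}|\log\e|)$. By monotonicity, $\phi(s(r_*))\le C\sqrt\e\,|\log\e|$. Hence $\phi(s)\le CW(s)$ for $r>r_*$, and
\[
\frac{4\pi}\e\int_{r_*}^\infty r^2W(s)\,dr\le\e G_\e(s)-4\pi\big(\alpha_0-\phi(s(r_*))\big)\to0 .
\]
This proves \eqref{glow}.

Now let $(s_\e,n_\e)$ satisfy \eqref{vol} and $\E_\e(s_\e,n_\e)\le\inf\E_\e+o(1)$. From \eqref{dropup}, \eqref{glow} and $\E_\e\ge(1-C\e)G_\e$ we get $\e G_\e(s_\e)\to4\pi\alpha_0$ and $\int Q\le C$.

For $0<t<s_+$, the set $\{s_\e>t\}$ has volume at least $|B_1|$, and so has perimeter at least $4\pi$. By the co-area formula, there are levels $a_\e\in(s_+/4,s_+/2)$ for which $E_\e=\{s_\e>a_\e\}$ has perimeter tending to $4\pi$. Then $|E_\e|\to|B_1|$. The inequality of Fusco, Maggi and Pratelli \cite{FMP} states that, if $|A|=|B_r|$,
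\[
\min_x|A\,\triangle\,B_r(x)|\le C|A|\big(P(A)/P(B_r)-1\big)^{1/2}.
\]
So $|E_\e\triangle B_1|\to0$ after translations. Since $|s_\e-s_+\chi_{E_\e}|^2\le CW(s_\e)$, it follows that $s_\e\to s_+\chi_{B_1}$ in $L^2(\R^3)$.

By lower semicontinuity, $s_\e$ is tight in $B_2$ and $\e G_\e(s_\e;\R^3\setminus B_2)\to0$. Hence $\int_{\R^3\setminus B_2}Q\ge-o(1)$. Lemma \ref{dirlow} and \eqref{glow} give a limit director $n$ with
\[
\E_\e(s_\e,n_\e)\ge\frac{4\pi}\e\Phi_\e(s_+)+\F(B_1,n)-o(1).
\]
Comparison with \eqref{dropup} shows that $n$ is a minimizer. Lemma \ref{Phi} completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}

Put $(L,K,q)=(L_1,K_1,L_3/(2K_1))$ in case (A$'$), and $(L,K,q)=(L_2,K_B,-L_4/(2K_B))$ in case (B$'$). The hypothesis reads $L<Kq^2$.

Let $s_\e=\bar s_\e(r_\e\,\cdot)$ be the profile of Section 4.1, and let $\bar n$ be the explicit planar or radial field given there, defined by the same formula on $B_2$. Near $x_0=(1,0,0)$ choose a smooth unit field $e\perp\bar n$. In case (A$'$), choose it so that $e=\nu$ on $\partial B_1$. Let $\zeta$ be a cutoff supported near $x_0$ with $\zeta(x_0)=1$, and let $V$ be a Lipschitz function on $[0,s_+]$. Set
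\[
n_\e=\cos\vartheta\,\bar n+\sin\vartheta\,e,\qquad\vartheta=\eta\,\zeta\,V(s_\e).
\]

Outside the support of $\zeta$, $\e\int Q\to0$ by \eqref{hardy}. Inside it, only the terms quadratic in $\nabla s_\e$ contribute to the limit of $\e\int Q$. On $\partial B_1$, the coefficient of $|\nabla s_\e|^2$ in the two cases is
\begin{align*}
&L_1\sin^2\vartheta+L_3\,s\,\vartheta_s\sin\vartheta\cos\vartheta+s^2\vartheta_s^2(K_1\cos^2\vartheta+K_B\sin^2\vartheta),\\
&L_2\sin^2\vartheta-L_4\,s\,\vartheta_s\sin\vartheta\cos\vartheta+s^2\vartheta_s^2(K_1\sin^2\vartheta+K_B\cos^2\vartheta).
\end{align*}
In the layer, $\e|\nabla s_\e|=\sqrt{W(s_\e)/\beta}+o(1)$. After undoing the dilation, the configurations satisfy \eqref{vol}, and
\[
\lim_{\e\to0}\e\E_\e=4\pi\alpha_0+\frac{\eta^2}{\sqrt\beta}\,I(V)\int_{\partial B_1}\zeta^2\,d\Ha^2+O(\eta^4),
\]
where
\[
I(V)=\int_0^{s_+}\sqrt W\,\big(LV^2+2qKsVV'+Ks^2V'^2\big)\,ds .
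\]
For $V=\max(s,\delta)^{-q}$,
\[
I(V)=(L-Kq^2)\int_\delta^{s_+}s^{-2q}\sqrt W\,ds+L\delta^{-2q}\int_0^\delta\sqrt W\,ds .
\]
The second term is $O(\delta^{2-2q})$. If $q<1$, it tends to zero with $\delta$. If $q=1$, it stays bounded while the first term tends to $-\infty$. So if $q\le1$, then $I(V)<0$ for small $\delta$, whatever $W$ is.

For general $q$, take $\delta=s_+/4$. Choose a symmetric $W$ that is sufficiently small on $[0,\delta]$ compared with its values near $s_+/2$. Again $I(V)<0$. Taking $\eta$ small finishes the proof. \qed

\end{document}
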